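\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\SE}{\mathrm{EE}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\whp}{\textbf{whp}}

\title{Optimal Vertex Expansion of the Giant Under Supercritical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
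\maketitle

\begin{abstract}
We consider supercritical bond percolation on a $d$-regular $n$-vertex edge expander in which sets of size up to $Cd\log n$ have nearly full edge boundary. We show that the giant component typically has vertex expansion $\Omega(1/d)$, both for connected sets of size at least $C\log n$ and for arbitrary sets of size at least $ne^{-d}$. This removes the factor $\log d$ from the main results of Diskin, Kang, Krivelevich and Markbreit, and proves their conjecture in a stronger form. More generally, the giant inherits the edge-isoperimetric profile of the host, divided by $d$. We assume no vertex expansion of the host, and $d$ may be a large constant. We deduce bounds on the diameter, mixing time, circumference and Hadwiger number of the giant, and give a construction matching the diameter bound.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

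For a host graph $G=(V,E)$, let $G_p$ be the random subgraph in which each edge is open (present) independently with probability $p$, and let $L_1$ be its largest component. Erd\H os and R\'enyi \cite{ER} found that for $G=K_n$ and $p=\lambda/n$ with $\lambda>1$, \whp\footnote{With probability tending to one as $n\to\infty$.} $L_1$ has $(y(\lambda)+o(1))n$ vertices and all other components have logarithmic order. Here $y(\lambda)$ is the survival probability of a $\mathrm{Po}(\lambda)$ branching process. Much later work, starting from the hypercube \cite{AKS}, asks which other hosts behave in this way and what their giants look like.

We use the following properties of a $d$-regular $n$-vertex graph $G$, named as in \cite{DKKM}.
\begin{itemize}
\item $\iso(b)$: $e_G(U,U^c)\ge b|U|$ whenever $|U|\le n/2$.
\item $\VE(t,\alpha)$: $|N_G(U)|\ge(1-\alpha)d|U|$ whenever $|U|\le t$.
\item $\SE(t,\alpha)$: $e_G(U,U^c)\ge(1-\alpha)d|U|$ whenever $|U|\le t$.
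\end{itemize}

\begin{thm}[Diskin and Krivelevich \cite{DK}]\label{DK}
Fix $a,a_1,a_2,a_3>0$, a small $\epsilon>0$, and a sufficiently large $C$. Let $d\ge\log^a n$ and $p=(1+\epsilon)/d$. If $G$ satisfies $\iso(a_1)$, $\VE(a_2\log n,1-a_3)$ and $\SE(Cd\log n,\epsilon^3)$, then \whp\ $|V(L_1)|=(y(1+\epsilon)+o(1))n$ and all other components have order $O(\log n)$.
\end{thm}

The same paper dispenses with $\VE$ when $d\ge 10\epsilon^{-1}\log n$, or when $\SE$ holds up to size $(d\log n)^{5\log\log n}$. Constant degrees are treated in \cite{DK2} under stronger local assumptions. Diskin, Kang, Krivelevich and Markbreit then studied the expansion of $L_1$.

\begin{thm}[Theorems 2 and 3 of \cite{DKKM}]\label{old}
In the setting of Theorem~\ref{DK}, for every $C_1>0$ there are $\beta,C_2>0$ such that \whp\ $|N_{G_p}(S)|\ge\beta|S|/(d\log d)$ for every $S\subseteq V(L_1)$ with $|S|\le 3\epsilon n/2$ that satisfies one of the following: $|S|\ge\epsilon^2n$; or $G_p[S]$ is connected and $|S|\ge\max\{nd^{-C_1},C_2(d\log d+\log n)\}$.
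\end{thm}

They conjectured that the factor $\log d$ can be removed for connected sets of linear size \cite[Conjecture 10.3]{DKKM}. They also asked whether this extends to sublinear sets and to disconnected sets. Bounds without a logarithmic loss are known for \emph{edge} boundaries in two related settings.

\paragraph{The hypercube.} Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ} proved that the giant of $Q^d_{\lambda/d}$ has edge expansion $\Omega(1/d)$, diameter $\Theta(d)$ and mixing time $\Theta(d^2)$. For general products of bounded regular graphs, Diskin, Erde, Kang and Krivelevich \cite{DEKK} obtained vertex expansion $\Omega(1/(d^2\log d))$ for all sets and $\Omega(1/(d\log d))$ for linear-sized sets, diameter $O(d\log^2d)$ and mixing time $O(d^2\log^2d)$.

\paragraph{Infinite transitive graphs.} Building on \cite{DERST}, Diskin, Lichev, Ramanan Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV} showed that supercritical clusters inherit the anchored isoperimetry of the host. Their constants depend on the host, and in particular on its degree.

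\subsection{Main Results}

For $x\ge1$ define
\[
h(x)=\min\Big\{\frac{e_G(U,U^c)}{|U|}\;:\;1\le|U|\le\min\{x,n/2\}\Big\}.
\]
This function is non-increasing and at most $d$. Under $\iso(b)$ it is at least $b$.

\begin{theorem}\label{main}
Fix $\lambda>1$ and $\alpha,\xi\in(0,1)$ with $\lambda(1-\alpha)>1$. There are $\beta,C,d_0>0$ such that the following holds. Let $d\ge d_0$ and $p=\lambda/d$, and let $G$ be a $d$-regular $n$-vertex graph satisfying $\iso(b)$ and $\SE(t,\alpha)$, where
\[
b\ge\exp(-d^{1/4})\qquad\text{and}\qquad bt\ge Cd\log n.
\]
Then \whp:
\begin{enumerate}[(a)]
\item $|V(L_1)|\ge\beta n$, and every other component has at most $C\log n$ vertices. If $d\to\infty$, then $|V(L_1)|=(y(\lambda)+o(1))n$.
\item Every $S\subseteq V(L_1)$ with $C\log n\le|S|\le(1-\xi)|V(L_1)|$ and $G_p[S]$ connected satisfies
\[
|N_{G_p}(S)|\ge\beta\,\frac{h(C|S|)}{d}\,|S|\ge\frac{\beta b}{d}|S|.
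\]
\item Every non-empty $S\subseteq V(L_1)$ with $|S|\le(1-\xi)|V(L_1)|$ satisfies
\[
|N_{G_p}(S)|\ge\beta\min\Big\{\frac{h(C|S|)}{d},\frac1{\log(en/|S|)}\Big\}|S|.
\]
\end{enumerate}
\end{theorem}

Part (a) shows that Theorem~\ref{DK} needs no vertex expansion, and that $d\to\infty$ may replace $d\ge\log^an$. Taking $\lambda=1+\epsilon$, $\alpha=\epsilon^3$ and $\xi=1/5$ in (b) and (c) gives the following.

\begin{corollary}\label{conj}
In the setting of Theorem~\ref{DK}, even without $\VE$ and for every sufficiently large $d$, there is $\beta>0$ such that \whp
\[
|N_{G_p}(S)|\ge\frac\beta d|S|
\]
for every $S\subseteq V(L_1)$ with $|S|\le\frac45|V(L_1)|$ that has size at least $ne^{-d}$, or is connected in $G_p$ and has size at least $C\log n$.
\end{corollary}

As $y(1+\epsilon)=2\epsilon-O(\epsilon^2)$, this covers every set in Theorem~\ref{old}. It proves \cite[Conjecture 10.3]{DKKM} and answers both follow-up questions affirmatively. For $d\ge\log n$ it says that the entire giant is an $\Omega(1/d)$-vertex-expander.

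\begin{corollary}\label{cons}
Under the assumptions of Theorem~\ref{main}, with $C$ and $d_0$ large enough, \whp:
\begin{enumerate}[(1)]
\item $\mathrm{diam}(L_1)=O\big(\sum_{j\le\log_2n}d/h(2^j)\big)=O\big(\log n+\frac db\log\frac{2n}t\big)$;
\item the lazy random walk on $L_1$ has mixing time $O\big(\log^2n+\sum_{j\le\log_2n}d^2/h(2^j)^2\big)$;
\item $L_1$ has a cycle of length $\Omega(bn/d)$ and a complete minor of order $\Omega(b\sqrt n/d)$.
\end{enumerate}
\end{corollary}

Part (3) gains a factor of $\log d$ over \cite[Corollary 2]{DKKM}. For constant $b$ and $t\ge nd^{-C_1}$, part (1) gives $O(d\log d+\log n)$ in place of the bound $O(d\log^2d+\log n)$ of \cite[Corollary 3]{DKKM}.

Now let $G$ be a Cartesian product of connected regular graphs of bounded order. By \cite[Theorems 1 and 2]{DEKK}, $G$ satisfies $\SE(e^{\Omega(d)},\alpha)$, and $h(x)=\Omega(\log(n/x))$ for $x\le n/2$. Hence \whp\ its giant has vertex expansion $\Omega(1/d)$, diameter $O(d\log d)$ and mixing time $O(d^2)$. This improves the bounds quoted from \cite{DEKK} and extends the mixing bound of \cite{ADLZ} to all such products. For the hypercube itself, the diameter bound of \cite{ADLZ} is better than ours.

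\paragraph{Proof strategy.} Suppose that $S$ has few neighbours in $G_p$. If we delete each vertex with a small constant probability, then all these neighbours disappear at a cost that is only exponential in their number. This thinning idea goes back to \cite{ACCFR}, and was developed for expansion problems in \cite{ADLZ,CDLS,CHS,DLRSV}. A constant fraction of $S$ remains in large components after thinning. We prove this by a variant of the stability and sparsification arguments of \cite{ADLZ}.

It remains to show that a union $K$ of large components is very unlikely to be cut off. Following \cite[Section 2]{DERST}, which builds on \cite{Hut}, we consider the host edges between $K$ and the large components outside it, and expose the randomness in two different orders.

The main new ingredient is a lower bound on the expected number of these edges (Proposition~\ref{touch}). It holds for every $K$, needs no symmetry, and has constants independent of $d$. We show that the vertices unlikely to lie in large components of the percolated graph $G-K$ form an expanding region. Random walks therefore cross this region quickly, and percolation is able to follow them.

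\subsection{Tightness}

The assumption $bt\ge Cd\log n$ cannot be weakened to $bt\ge cd\log n$ for a small constant $c$, by \cite[Theorem 2]{DK}. The poorly expanding sets of \cite[Theorem 6]{DKKM} also occur in this weaker regime, so they do not conflict with Theorem~\ref{main}. Subcubes of $Q^d$ show that (b) has the right order for a wide range of sizes; see the discussion after \cite[Theorem 4]{DEKK}. Our diameter bound is attained as well.

\begin{theorem}\label{lower}
Fix $b>0$ and $\alpha,\beta\in(0,1)$. For all sufficiently large $d$, all $t\ge d$ and all sufficiently large even $m$, there is a $d$-regular graph $G$ on $n=\Theta(mdt)$ vertices satisfying $\iso(b)$, $\SE(t,\alpha)$ and $\VE(t/d,1-c)$, with $c>0$ absolute, in which any $\beta n$ vertices include two at distance $\Omega(d\log m)$.
\end{theorem}

Take $t=\Theta(d\log n)$ and $d\le n^{1/2-\Omega(1)}$. Then the worst-case diameter of the giant in the setting of Theorem~\ref{DK} is $\Theta(d\log n)$, which closes the gap between $\Omega(d)$ and $O(d\log n)$ left in \cite{DKKM}. Taking $t=nd^{-C_1}$ with $C_1>1$ shows that the term $d\log d$ above is also necessary.

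\subsection{Structure of the Paper}

Section~\ref{pre} fixes notation and recalls known results. Sections~\ref{rob} and~\ref{tou} supply the two ingredients of Theorem~\ref{main}, which is proved in Section~\ref{pmain}. Corollary~\ref{cons} and Theorem~\ref{lower} are proved in Sections~\ref{pcons} and~\ref{plower}. Section~\ref{disc} lists open problems.

\section{Preliminaries}\label{pre}

We write $e(A,B)$ for the number of edges of $G$ between disjoint sets $A$ and $B$, $e(A)$ for the number inside $A$, and $d(v,A)$ for the number of $G$-neighbours of $v$ in $A$. The set $N_H(S)$ is the external neighbourhood of $S$ in $H$. Logarithms are natural unless a base is shown.

In Sections~\ref{rob}--\ref{pcons} we work under the assumptions of Theorem~\ref{main}. They imply $C\log n\le t<n$. The constants $\beta$, $C$ and $d_0$ are chosen after all others. Put
\[
\mu=\frac{1+\lambda(1-\alpha)}2>1,\qquad c_*=\frac{(\mu-1)^2}{2\mu},\qquad\psi(r)=r\log\frac{en}r.
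\]
The function $\psi$ increases on $(0,n]$, and $\binom nr\le e^{\psi(r)}$.

\subsection{Standard Probabilistic Tools}

We use Harris' inequality, the Efron--Stein inequality, and Chernoff's bound in the form
\begin{equation}\label{cher}
\PP(\mathrm{Bin}(q,p)\le w)\le e^{-c_*w}\qquad\text{whenever }qp\ge\mu w.
\end{equation}
By concavity,
\begin{equation}\label{hit}
1-(1-p)^z\ge\frac{z}{2d}\qquad\text{for }0\le z\le d.
\end{equation}

Let $P$ be the transition matrix of the simple random walk on $G$, and let $P_T$ be its restriction to $T\times T$. For $f\colon V\to\mathbb R$ let $\cD(f)=\sum_{uv\in E}(f(u)-f(v))^2$. The following form of Cheeger's inequality is standard.

\begin{claim}\label{cheeger}
Suppose that $e(A,A^c)\ge\gamma d|A|$ for all $A\subseteq T$. Then $\cD(f)\ge\frac12\gamma^2d\|f\|_2^2$ for every $f\ge0$ supported on $T$, and $\|P_T\|\le1-\gamma^2/2$.
\end{claim}
\begin{proof}
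Integrating over the level sets of $f^2$ and applying Cauchy--Schwarz gives
\[
\gamma d\|f\|_2^2\le\sum_{uv\in E}|f(u)^2-f(v)^2|\le\big(2d\|f\|_2^2\,\cD(f)\big)^{1/2}.
\]
The second assertion follows from $\langle f,(I-P)f\rangle=\cD(f)/d$ and the Perron--Frobenius theorem.
\end{proof}

\subsection{Further Well-Known Results}

These results are not needed for Theorem~\ref{main}.

\begin{claim}\label{known}
Let $H$ be a connected graph with $k$ vertices and $m$ edges.
\begin{enumerate}[(i)]
\item \emph{\cite{Kri}} If $s<k$, $\ell\ge2$, and $|N_H(U)|\ge\ell$ whenever $s/2\le|U|\le s$, then $H$ has a cycle longer than $\ell$.
\item \emph{\cite{KR}} If $H$ has no $K_r$-minor, then one can delete $O(r\sqrt k)$ vertices so that every remaining component has at most $2k/3$ vertices.
\item \emph{\cite{FR}} Let $\mathrm{vol}(S)$ be the degree sum of $S$. Let $\Phi_j$ be the minimum of $e_H(S,S^c)/\mathrm{vol}(S)$ over connected $S$ with $2^{-j-1}m\le\mathrm{vol}(S)\le2^{-j}m$, or $1$ if there is no such $S$. The lazy walk on $H$ has mixing time $O\big(\sum_{j=0}^{\lceil\log_2m\rceil}\Phi_j^{-2}\big)$.
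\item \emph{\cite{AM,Tan}} If $H$ is $D$-regular with all non-trivial eigenvalues at most $\nu$ in absolute value, then for every $U$,
\[
e_H(U,U^c)\ge(D-\nu)|U|\Big(1-\frac{|U|}k\Big),\qquad|U\cup N_H(U)|\ge\frac{D^2|U|}{\nu^2+D^2|U|/k}.
\]
\end{enumerate}
\end{claim}

\section{Sets with Few Exits Contain Large Components}\label{rob}

Fix $\varepsilon>0$ so small that $\lambda(1-\alpha-5\varepsilon)\ge\mu$ and $\varepsilon(1+\lambda+\log(e/\varepsilon))\le c_*/2$. Set
\[
\eta=\varepsilon^3/5,\qquad\tau=\eta t.
\]
A component is \emph{large} if it has at least $\tau$ vertices. For non-empty $W\subseteq V$, let $r(W)$ be the number of components of $G_p[W]$. An \emph{exit} of $W$ is a vertex of $W$ with a $G_p$-neighbour outside $W$.

\begin{lemma}\label{sparse}
\textbf{Whp} there is no non-empty $W$ with at most $\varepsilon|W|$ exits such that $\psi(r(W))\le\varepsilon|W|$ and $e(W,W^c)\ge(1-\alpha-4\varepsilon)d|W|$.
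\end{lemma}
\begin{proof}
Suppose that $W$ is such a set, with $|W|=w$. Choose a root in each component of $G_p[W]$ and run a breadth-first search from the roots, as follows. At a vertex that is not an exit, \emph{query} all edges to undiscovered vertices and follow the open ones. At an exit, make no queries, and \emph{prescribe} the open edges leading to undiscovered vertices of $W$. The search discovers exactly $W$. It queries every edge of $G$ from a non-exit to $W^c$, so it makes at least $(1-\alpha-5\varepsilon)dw$ queries. Fewer than $w$ of them succeed.

The search is specified by a plan consisting of the roots, the positions of the exits in the order of discovery, and a subset of $\{1,\dots,d\}$ for each exit, naming its prescribed edges. Fix a plan with $j$ prescribed edges and run it, aborting if a prescribed edge is closed or leads to a discovered vertex. No edge is examined twice, so we may decide prescribed and queried edges by two independent sequences of coins. By \eqref{cher}, the plan produces a set as above with probability at most $p^je^{-c_*w}$.

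There are at most $we^{\varepsilon w}$ choices of roots and at most $(e/\varepsilon)^{\varepsilon w}$ choices of positions. Given these, the sum of $p^j$ over the subsets is at most $(1+p)^{\varepsilon dw}\le e^{\lambda\varepsilon w}$. The total probability is therefore at most $we^{-c_*w/2}$. Since $\varepsilon w\ge\psi(1)>\log n$, the sum over $w$ is $o(1)$.
\end{proof}

\begin{lemma}\label{robust}
\textbf{Whp} the following holds for all $\Delta\subseteq W\subseteq V$ with $W\ne\emptyset$. If $\psi(r(W))\le\eta|W|$, $|\Delta|\le\eta|W|$, and $\Delta$ contains all exits of $W$, then at least $\eta|W|$ vertices lie in large components of $G_p[W\setminus\Delta]$.
\end{lemma}
\begin{proof}
We derive this deterministically from Lemma~\ref{sparse}. Suppose that $(W,\Delta)$ is a counterexample and let $k=|W|$. Call the components of $G_p[W\setminus\Delta]$ that are not large \emph{cells}. All $G_p$-neighbours of a cell lie in $\Delta$. Choose a spanning forest $F$ of $G_p[W]$ with $r(W)$ rooted trees, containing a spanning tree of every cell.

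Let $\ell=\lfloor t/2\rfloor$. While some tree has more than $\ell$ vertices, take a deepest vertex $v$ with at least $\ell$ proper descendants. Each subtree rooted at a child of $v$ has at most $\ell$ vertices, so some of these subtrees together have between $\ell$ and $2\ell$ vertices. Remove their union, and call it a \emph{piece} with \emph{anchor} $v$. At the end, the remainder of each tree is one more piece.

The pieces partition $W$, each has at most $t$ vertices, and at most $3k/t$ of them have anchors. Every edge of $F$ between two pieces contains an anchor. Hence a cell containing no anchor lies within one piece. Let $\Delta^*$ be the union of $\Delta$, the large components, and the cells that contain an anchor. Then $\Delta^*$ contains all anchors, and
\[
|\Delta^*|\le2\eta k+\tau\cdot3k/t=\varepsilon^3k.
\]

Select each piece independently with probability $\varepsilon$, and let $W_0$ be the union of the selected pieces. Applying $\SE(t,\alpha)$ to each piece gives $\EE[2e(W_0)]\le\varepsilon\alpha dk+\varepsilon^2dk$. Also $\EE|W_0|=\varepsilon k$. So there is an outcome with
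\[
(\alpha+2\varepsilon)d|W_0|-2e(W_0)\ge\varepsilon^2dk.
\]
For this outcome, $|W_0|\ge\varepsilon^2k$ and $e(W_0,W_0^c)\ge(1-\alpha-2\varepsilon)d|W_0|$. In particular $|\Delta^*|\le\varepsilon|W_0|$.

Let $W'=W_0\cup(N_{G_p}(W_0)\cap\Delta^*)$. A vertex of $W_0\setminus\Delta^*$ lies in a cell contained in $W_0$, so it is not an exit of $W'$. Thus $W'$ has at most $|\Delta^*|\le\varepsilon|W'|$ exits. Next,
\[
e(W',W'^c)\ge(1-\alpha-3\varepsilon)d|W_0|\ge(1-\alpha-4\varepsilon)d|W'|.
\]
Finally, $W'$ contains the anchors of the selected pieces, so $r(W')\le r(W)+3k/t$. As $t\ge C\log n$,
\[
\psi(r(W'))\le\psi(r(W))+\frac{3k}t\log(en)\le2\eta k\le\varepsilon|W'|.
\]
This contradicts Lemma~\ref{sparse}.
\end{proof}

\section{Edges Between a Fixed Set and the Large Components Outside It}\label{tou}

Fix $\kappa\in(0,1/2)$ with $\lambda(1-\alpha-3\kappa)\ge\mu$, and put
\[
c_0=\frac{\mu-1}{\lambda^2},\qquad\gamma=\frac{c_0\kappa}2,\qquad\rho=1-\frac{\gamma^2}2,\qquad M=1+\frac1\gamma.
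\]
Fix $0<\delta\le\eta/16$ so small that $\sigma=1-2\delta$ satisfies $\sigma\lambda\ge\mu$, and that $\sum_{s\ge1}2^s(2\delta)^{\kappa s}\le1/2$.

Independently of $G_p$ and of the other vertices, place each vertex in $V_0$, $V_1$ or $V_2$ with probabilities $\delta$, $\sigma$ and $\delta$. Only $V_1$ matters in this section. For $U\subseteq V$ let $H(U)=G_p[U\cap V_1]$, and let $\theta_U(x)$ be the probability that $x$ lies in a large component of $H(U)$.

\begin{proposition}\label{touch}
For every $\zeta\in(0,1)$ there is $c_1=c_1(\lambda,\alpha,\zeta)>0$ such that the following holds for all large $d$. Let $\emptyset\ne K\subseteq V$, let $B$ be the set of vertices in large components of $H(V\setminus K)$, and let $\cA$ be the event $|B|\ge\zeta n$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $\EE[e(K,B)]\ge c_1|K|h(M|K|)$;
\item $|K|>n/(2M)$ and $\EE[e(K,B)\one_\cA]\ge c_1|K|h(M|K|)\,\PP(\cA)$.
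\end{enumerate}
\end{proposition}

We start with a local estimate.

\begin{lemma}\label{local}
For all $A\subseteq U\subseteq V$ we have $\sum_{x\in A}\theta_U(x)\ge c_0|A|-e(U,U^c)/(\kappa d)$.
\end{lemma}
\begin{proof}
Call a component $Q$ of $H(U)$ \emph{heavy} if $e(Q,U^c)\ge\kappa d|Q|$. The heavy components have at most $e(U,U^c)/(\kappa d)$ vertices in total. It is therefore enough to show that each $x\in U$ lies in a large or heavy component with probability at least $c_0$.

Explore from $x$. On reaching a vertex, toss a vertex coin to decide whether it is in $V_1$. At each reached vertex of $V_1$, query the edges to unreached vertices of $U$, using edge coins. Let $D=\lfloor(1-\alpha-2\kappa)d\rfloor$, so that $\mu\le Dp\le\lambda$. Consider two independent events.
\begin{itemize}
\item For every $s\ge1$, at least $s$ of the first $Ds$ edge coins succeed. This is the survival event of a $\mathrm{Bin}(D,p)$ branching process. Its probability $y>0$ satisfies $1-y=(1-py)^D\le1-\mu y+\lambda^2y^2/2$, so $y\ge2c_0$.
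\item For every $s\ge1$, at most $\kappa s$ of the first $s$ vertex coins fail. This has probability at least $1/2$, by the choice of $\delta$.
\end{itemize}
Assume that both occur, so in particular $x\in V_1$. Let $W$ be the set of reached vertices and $s=|W|$. The component of $x$ is $Q=W\cap V_1$, and $|Q|\ge(1-\kappa)s$. If $s>t$, then $Q$ is large. Otherwise the number of queries is at least
\[
e(Q,U\setminus W)\ge e(W,W^c)-d|W\setminus Q|-e(Q,U^c)\ge(1-\alpha-\kappa)ds-e(Q,U^c).
\]
Only $s-1$ queries succeeded, so there were fewer than $Ds$ of them. Hence $e(Q,U^c)\ge\kappa ds$, and $Q$ is heavy.
\end{proof}

Fix $K$, write $\theta=\theta_{V\setminus K}$, and split $V\setminus K$ into
\[
T=\{x:\theta(x)<c_0/2\}\qquad\text{and}\qquad Y=\{x:\theta(x)\ge c_0/2\}.
\]
Apply Lemma~\ref{local} with $A=U\subseteq T$, noting that $\theta_A\le\theta$. Then apply it with $A=T$ and $U=V\setminus K$. We obtain
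\begin{equation}\label{T}
e(A,A^c)\ge\gamma d|A|\quad\text{for all }A\subseteq T,\qquad\text{and}\qquad|T|\le|K|/\gamma.
\end{equation}
In particular $|K\cup T|\le M|K|$, and $\|P_T\|\le\rho$ by Claim~\ref{cheeger}.

Let $g(x)$ be the probability that the random walk from $x$ hits $Y$ before $K$. Let $g_J(x)$ be the probability that it does so within $J=\lfloor d^{1/3}\rfloor$ steps. The next lemma is proved by a weighted second moment argument, in the spirit of \cite{CD,Ly}.

\begin{lemma}\label{paths}
There is $c=c(\lambda,\alpha)>0$ such that $\theta(x)\ge c\,g_J(x)$ for all $x\notin K$.
\end{lemma}
\begin{proof}
This is clear on $Y$, so let $x\in T$. Let $\Gamma$ be the set of paths $\pi$ of length $|\pi|\le J$ that start at $x$, end in $Y$, and otherwise lie in $T$. Put $m=\sum_{\pi\in\Gamma}d^{-|\pi|}$.

By loop erasure, each walk counted by $g_J(x)$ arises from a path of $\Gamma$ by inserting a closed walk of length at most $J$ at each non-final vertex. The closed walks at a vertex $v$ have total weight $\sum_{i\le J}P^i(v,v)\le1+J/d$. Thus $g_J(x)\le(1+J/d)^Jm\le2m$.

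Put $\Lambda=\sigma\lambda\ge\mu$. A path $\pi$ lies in $H=H(V\setminus K)$ with probability $\sigma(\Lambda/d)^{|\pi|}$. Let
\[
\Xi=\sum_{\pi\in\Gamma}\Lambda^{-|\pi|}\one_{\{\pi\subseteq H\}},
\]
and let $\Xi'$ be the same sum restricted to paths whose last vertex is in $B$. Harris' inequality gives $\EE\Xi'\ge c_0\sigma m/2$.

The intersection of two paths $\pi,\pi'\in\Gamma$ is a disjoint union of subpaths, possibly single vertices, which we call runs. The first run starts at $x$. If there are $j+1$ runs, with $q$ edges in total, then the pair contributes
\[
\sigma^2d^{-|\pi|-|\pi'|}(d/\Lambda)^q\sigma^{-(j+1)}
\]
to $\EE\Xi^2$. Fix $\pi$ and classify $\pi'$ by the following data: the lengths of all runs and, for each run after the first, the time and vertex at which $\pi'$ enters it and its direction along $\pi$. Apart from its length, each later run has at most $2J^2$ options.

These data fix the position of $\pi'$ at $q+j$ positive times. A random walk from $x$ is at all these positions with probability at most $d^{-q-j}$. No path of $\Gamma$ is a prefix of another, so $\sum d^{-|\pi'|}\le d^{-q-j}$, where the sum runs over the class. Summing over the classes and then over $\pi$,
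\[
\EE\Xi^2\le m\sum_{j\ge0}\Big(\frac{2J^2}d\Big)^j\Big(\frac{\Lambda}{\sigma(\Lambda-1)}\Big)^{j+1}=O(m).
\]
If $\Xi'>0$, then $x\in B$. So for $m>0$ we get $\theta(x)\ge(\EE\Xi')^2/\EE\Xi^2=\Omega(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{touch}]
Choose a positive integer $j_0$ with $\rho^{j_0}\le\zeta/8$, and let $\zeta'=\zeta/(8j_0)$.

\smallskip\noindent\textbf{Case 1: $|Y|\ge\zeta'n$.} By \eqref{T}, this case includes every $K$ with $|K|\le n/(2M)$. We prove (i).

The function $g$ is $0$ on $K$, $1$ on $Y$, and harmonic on $T$. Summation by parts gives
\[
\cD(g)=\sum_u(1-g(u))\sum_{v\sim u}(g(v)-g(u))=\sum_{x\notin K}d(x,K)g(x).
\]
On $T$ we have $g-g_J\le P_T^J\one$, while $g=g_J$ on $Y$. Lemma~\ref{paths} therefore yields
\begin{equation}\label{flux}
\EE[e(K,B)]=\sum_{x\notin K}d(x,K)\theta(x)\ge c\big(\cD(g)-d\rho^J|T|\big).
\end{equation}

Let $R=\{g<1/2\}$ and $f=\min\{g,1-g\}$. Then $K\subseteq R\subseteq K\cup T$, the function $f$ is supported on $T$, and $\cD(f)\le\cD(g)$. If $uv$ is an edge with $u\in R$ and $v\notin R$, then $g(v)-g(u)\ge1/4$ or $f(v)\ge1/4$. By Claim~\ref{cheeger},
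\[
e(R,R^c)\le16\cD(g)+16d\|f\|_2^2\le48\gamma^{-2}\cD(g).
\]
On the other hand, $|K|\le|R|\le M|K|$ and $|R^c|\ge\zeta'n$. Applying the definition of $h$ to the smaller of $R$ and $R^c$ gives $e(R,R^c)\ge\zeta'|K|h(M|K|)$. Hence
\[
\cD(g)\ge\gamma^2\zeta'|K|h(M|K|)/48.
\]
The error term in \eqref{flux} is at most $d\rho^J|K|/\gamma$. For large $d$ this is at most $\cD(g)/2$, since $h\ge b\ge\exp(-d^{1/4})$. This proves (i).

\smallskip\noindent\textbf{Case 2: $|Y|<\zeta'n$.} Here $|K|>n/(2M)$, and we prove (ii). We may assume that $\PP(\cA)>0$. Let $u(x)=\PP(x\in B\mid\cA)$. We first show that
\begin{equation}\label{harnack}
Pu\le5u\quad\text{on }V\setminus K.
\end{equation}
Fix $x\notin K$, and let $\nu$ count the $G$-neighbours of $x$ in large components of $H(V\setminus(K\cup\{x\}))$. Condition on everything except the label of $x$ and the edges at $x$. By \eqref{hit}, with probability at least $\nu/(4d)$ the vertex $x$ is in $V_1$ and has an open edge to one of these neighbours. This event and $\cA$ are both increasing, so Harris' inequality gives $u(x)\ge\EE[\nu\mid\cA]/(4d)$. Moreover, if a neighbour of $x$ lies in $B$ but is not counted by $\nu$, then $x\in B$. Thus
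\[
d\,Pu(x)\le\EE[\nu\mid\cA]+d\,u(x)\le5d\,u(x),
\]
which is \eqref{harnack}.

For $x\in T$, let $a(x)$ be the probability that the walk from $x$ leaves $T$ within $j_0$ steps and does so by entering $K$. Thus $a=\frac1d\sum_{j<j_0}P_T^j\,d(\cdot,K)$. Any other walk stays in $T$ for $j_0$ steps or visits $Y$ within $j_0$ steps. Since $P$ is doubly stochastic,
\[
\sum_{x\in T}(1-a(x))\le\rho^{j_0}n+j_0|Y|\le\zeta n/4.
\]
Also $\sum_{x\in T}u(x)\ge\zeta n-|Y|\ge3\zeta n/4$. By the symmetry of $P_T$ and \eqref{harnack},
\[
\frac{\zeta n}2\le\sum_{x\in T}u(x)a(x)=\frac1d\sum_{j<j_0}\sum_{x\in T}d(x,K)P_T^ju(x)\le\frac{5^{j_0}}d\,\EE[e(K,B)\mid\cA].
\]
As $dn\ge|K|h(M|K|)$, this proves (ii).
\end{proof}

\section{Vertex Expansion of the Giant --- Proof of Theorem~\ref{main}}\label{pmain}

We keep the random partition $V=V_0\cup V_1\cup V_2$. The vertices of $V_0$ are the deleted ones, and those of $V_2$ are used for sprinkling. Let $\cL$ be the set of vertices in large components of $G_p[V_1]$. Set $\zeta=\eta\xi/(4M)$, and let $c_1$ be given by Proposition~\ref{touch}.

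For $X\subseteq V$, let $K(X)$ be the smallest set that contains $X$ and all $G_p$-neighbours of each of its vertices outside $V_0$. Every component of $G_p[V_1]$ is either contained in $K(X)$ or disjoint from it. For an integer $k\ge\tau$, let $\cE_k(X)$ be the event that
\[
\eta k\le|K(X)|\le k,\qquad\text{and, if $k>n/(2M)$, also}\quad|\cL\setminus K(X)|\ge\zeta n.
\]
Let $\cE_k$ be the union of these events over all $X$ with $|X|\le k/\tau$.

\begin{lemma}\label{cutoff}
With $c_2=\delta\eta c_1/16$, we have $\PP(\cE_k)\le\exp(-c_2kh(Mk)/d)$ for all $k\ge\tau$.
\end{lemma}
\begin{proof}
Fix $X$, write $K=K(X)$, and put $s=\delta\eta c_1kh(Mk)/2$. Note that $s\ge1$, since $kh(Mk)\ge\eta tb$. Let $\cT_X$ be the event that $|K|\le k$ and $e(K\setminus V_1,\cL\setminus K)\ge s$. We estimate $\PP(\cT_X)$ in two ways.

\smallskip\noindent\textbf{Exposing $K$ first.} Explore $K$ from $X$, revealing only which of its vertices lie in $V_0$ and the edges at $K\setminus V_0$. Condition on an outcome with $\eta k\le|K|\le k$. Nothing about $H(V\setminus K)$ has been revealed, and $\cL\setminus K$ is the set $B$ of Proposition~\ref{touch}. Each vertex of $K$ lies outside $V_1$ with conditional probability at least $\delta$, independently of $B$.

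Let $\cA'$ be the sure event if (i) of Proposition~\ref{touch} holds, and let $\cA'=\cA$ otherwise. In both cases $\cE_k(X)$ implies $\cA'$. In the conditional space,
\[
2s\,\PP(\cA')\le\EE[e(K\setminus V_1,B)\one_{\cA'}]\le s\,\PP(\cA')+n^2\PP(\cT_X).
\]
Averaging over the exploration gives
\begin{equation}\label{first}
\PP(\cE_k(X))\le n^2\,\PP(\cT_X).
\end{equation}

\smallskip\noindent\textbf{Exposing $\cL$ first.} Now reveal $V_1$ and $G_p[V_1]$ instead. On $\cT_X$, the set $\cL\setminus K$ is obtained from $\cL$ by removing at most $k/\tau$ large components. There are at most $(n+1)^{k/\tau}$ candidates for it. Fix a candidate $B$ disjoint from $X$, and run the exploration from $X$ inside $G_p-B$.

When a vertex $z\notin V_1$ is first reached, reveal its label and its edges to $B$, all of which are still unexposed. Call $z$ a \emph{link} if $z\in V_2$ and one of these edges is open. By \eqref{hit}, this has conditional probability at least $d(z,B)/(4d)$. Consequently
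\[
\one_{\{\text{no link so far}\}}\exp\Big(\sum_z\frac{d(z,B)}{4d}\Big),
\]
with the sum over the vertices outside $V_1$ reached so far, is a supermartingale starting at $1$.

If $\cT_X$ occurs and $\cL\setminus K=B$, then this exploration produces $K$, meets no link, and accumulates $\sum_zd(z,B)\ge s$. By Markov's inequality this has probability at most $e^{-s/(4d)}$. Therefore
\begin{equation}\label{second}
\PP(\cT_X)\le(n+1)^{k/\tau}e^{-s/(4d)}.
\end{equation}

Combining \eqref{first} and \eqref{second} and summing over $X$, we get $\PP(\cE_k)\le n^2(n+1)^{2k/\tau}e^{-s/(4d)}$. The logarithm of the prefactor is at most
\[
\frac{5k\log n}{\eta t}\le\frac{5kb}{\eta Cd}\le\frac s{8d}
\]
for large $C$, and the lemma follows.
\end{proof}

Choose $\beta>0$ so small that
\[
\beta(2+\log(1/\beta))\le\zeta/2\qquad\text{and}\qquad\beta\log(1/\delta)\le c_2/2,
\]
and take $C\ge2M$. Call a non-empty set $S\subseteq V$, with $Z=N_{G_p}(S)$, \emph{bad} if
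\begin{enumerate}[(B1)]
\item $|Z|<\beta h(C|S|)|S|/d$;
\item $\psi(r(S\cup Z))\le\eta|S|$;
\item $|S|\le n/(4M)$ or $|V(L_1)\setminus S|\ge\xi|S|$.
\end{enumerate}

\begin{lemma}\label{nobad}
\textbf{Whp} there is no bad set.
\end{lemma}
\begin{proof}
Fix an outcome of $G_p$ that satisfies Lemma~\ref{robust} and has a bad set $S$. Put $W=S\cup Z$ and $k=|W|$. Since $|Z|\le\beta|S|$, we have $k\le2|S|$, and so $|Z|\le\beta kh(Mk)/d$. All exits of $W$ lie in $Z$. Lemma~\ref{robust} with $\Delta=Z$ shows that $k\ge\tau$.

Let $W'=V(L_1)\setminus S$, and now sample the labels. By Markov's inequality and independence, with probability at least $\delta^{|Z|}/2$ we have
\[
Z\subseteq V_0,\qquad|S\setminus V_1|\le8\delta|S|,\qquad|W'\setminus(Z\cup V_1)|\le8\delta|W'|.
\]
We show that $\cE_k$ then occurs.

Apply Lemma~\ref{robust} to $W$ with $\Delta=Z\cup(S\setminus V_1)$, which has size at most $(\beta+8\delta)k\le\eta k$. At least $\eta k$ vertices lie in large components of $G_p[S\cap V_1]$. Let $X$ consist of one vertex from each of these components. Then $|X|\le k/\tau$ and $|K(X)|\ge\eta k$. Since $Z\subseteq V_0$, we also have $K(X)\subseteq W$.

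If $k>n/(2M)$, then $|S|>n/(4M)$, and (B3) gives $\eta|W'|\ge\zeta n$. All exits of $W'$ lie in $Z$. Since $L_1$ is connected, $r(W')\le\max\{1,|Z|\}\le\beta n$, and so $\psi(r(W'))\le\zeta n\le\eta|W'|$. The set $\Delta'=W'\setminus V_1$ contains the exits and has size at most $\beta n+8\delta|W'|\le\eta|W'|$. By Lemma~\ref{robust}, at least $\zeta n$ vertices of $W'\cap V_1$ belong to $\cL$. None of them is in $W$, so none is in $K(X)$. Thus $\cE_k$ occurs.

We have shown that $\PP(\cE_k\mid G_p)\ge\frac12\delta^{\beta kh(Mk)/d}$ for every such outcome of $G_p$. By Lemma~\ref{cutoff}, the probability that $G_p$ satisfies Lemma~\ref{robust} and has a bad set with $|S\cup Z|=k$ is at most
\[
2\exp\Big(-\frac{c_2kh(Mk)}{2d}\Big)\le2\exp\Big(-\frac{c_2\eta tb}{2d}\Big)\le2n^{-2}
\]
for large $C$. Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
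Assume that there is no bad set.

\smallskip\noindent\textbf{Part (b).} A set violating (b) satisfies (B1) and (B3). It also satisfies (B2), because $r(S\cup Z)=1$ and $\log(en)\le\eta C\log n$. So no such set exists.

\smallskip\noindent\textbf{Part (c).} A set violating (c) again satisfies (B1) and (B3). Put $L=\log(en/|S|)\ge1$. Since $L_1$ is connected, every component of $G_p[S\cup Z]$ meets $Z$. Hence $r(S\cup Z)\le|Z|\le\beta|S|/L$, and
\[
\psi(r(S\cup Z))\le\frac{\beta|S|}L\Big(L+\log\frac L\beta\Big)\le\beta\Big(2+\log\frac1\beta\Big)|S|\le\eta|S|.
\]
So $S$ is bad, a contradiction.

\smallskip\noindent\textbf{Part (a).} The vertex set of a component with at least $\log(en)/\eta$ vertices satisfies (B1) and (B2), so it must fail (B3). Such a component is therefore $L_1$, and it has more than $n/(4M)\ge\beta n$ vertices.

To see that one exists, explore the components of $G_p$ one after another. If all have at most $t/2$ vertices, then at some time the completed components cover exactly $w\in[t/2,t]$ vertices. By then at least $(1-\alpha)dw$ queries have been made, and fewer than $w$ have succeeded. By \eqref{cher} this has probability at most $\sum_{w\ge t/2}e^{-c_*w}=o(1)$.

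Finally, let $d\to\infty$. For fixed $\ell$, let $X_\ell$ count the vertices in components of order less than $\ell$. The usual branching process coupling shows that $\EE X_\ell/n$ tends to the probability that a $\mathrm{Po}(\lambda)$ process has total size less than $\ell$. One edge changes $X_\ell$ by at most $2\ell$, so $\mathrm{Var}\,X_\ell=O(\ell^2n)$ by the Efron--Stein inequality. By \eqref{cher}, the expected number of vertices in components of order between $\ell$ and $t$ is at most $n\sum_{w\ge\ell}e^{-c_*w}$. All remaining vertices lie in $L_1$. Letting $\ell\to\infty$ gives $|V(L_1)|=(y(\lambda)+o(1))n$ \whp.
\end{proof}

\section{Combinatorial Properties of the Giant --- Proof of Corollary~\ref{cons}}\label{pcons}

We apply Theorem~\ref{main} with a small constant $\xi\le1/3$. Its proof gives $|V(L_1)|\ge n/(4M)$, where $M$ does not depend on $\xi$.

\paragraph{Diameter.} A ball in $L_1$ is connected, and it has $C\log n$ vertices once its radius is $C\log n$. From then on, by (b), a ball with between $2^{j-1}$ and $2^j$ vertices needs $O(d/h(C2^j))$ further steps to exceed $2^j$ vertices or half of $L_1$. Two balls that each cover more than half of $L_1$ intersect. Summing over $j$ gives the first bound. The second follows because $h(x)\ge(1-\alpha)d$ for $x\le t$, and $h\ge b$ everywhere.

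\paragraph{Mixing time.} We need two facts, each of which holds \whp.

First, there is a constant $A$ such that $\mathrm{vol}(S)\le A\max\{|S|,\log n\}$ for every connected $S\subseteq V(L_1)$. Indeed, $G$ has at most $n(ed)^{k-1}$ subtrees of order $k$, and each is open with probability $p^{k-1}$. The probability that $A'k$ further open edges meet such a tree is at most $(e\lambda/A')^{A'k}$. For large $A'$ a union bound handles all $k\ge\log n$, and smaller connected sets extend to connected sets of order $\lceil\log n\rceil$.

Second, if $\xi$ is small enough, then no set of at most $\xi n$ vertices meets $n/(10M)$ open edges. Indeed, the probability that one does is at most $2^n(10Me\lambda\xi)^{n/(10M)}$.

By the second fact, a set with at most half of the volume of $L_1$ has at most $(1-\xi)|V(L_1)|$ vertices. Let $S$ be such a set, connected and with volume in $[v/2,v]$. If $v\ge2AC\log n$, then (b) and the first fact give $e_{L_1}(S,S^c)/\mathrm{vol}(S)\ge\beta h(Cv)/(Ad)$. Otherwise this ratio is at least $1/v$. Claim~\ref{known}(iii) now gives the bound.

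\paragraph{Cycles and minors.} By (c), every set containing between $1/4$ and $2/3$ of the vertices of $L_1$ has $\Omega(bn/d)$ neighbours. Claim~\ref{known}(i) gives the cycle.

If $L_1$ has no $K_r$-minor, take the separator given by Claim~\ref{known}(ii). Either it contains a quarter of $V(L_1)$, or it contains the neighbourhood of a union of components that covers between $1/4$ and $2/3$ of $V(L_1)$. In both cases $r\sqrt n=\Omega(bn/d)$. \qed

\section{A Matching Lower Bound on the Diameter --- Proof of Theorem~\ref{lower}}\label{plower}

Take a cubic graph $F_0$ on $m$ vertices whose edge-isoperimetric constant is at least an absolute constant \cite{Bol}. Let $\ell=\lfloor ad\rfloor$ for a small constant $a=a(\alpha,b)$. Obtain $F$ from $F_0$ by replacing every edge with a path of length $\ell$.

The graph $F$ satisfies $\iso(c'/\ell)$ for an absolute $c'>0$. To see this, take a cut of $F$ with $j$ edges, and let $A$ be a side containing at most half of $V(F_0)$. Then $|A\cap V(F_0)|=O(j)$. Every subdivision path meeting $A$ has an end in $A$ or contains a cut edge, so $|A|=O(j\ell)$.

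Let $s=2\lceil5t/\alpha\rceil$ and $d'=\lfloor\alpha d/10\rfloor$. Replace each vertex $i$ of $F$ with a block of $s$ vertices, and each edge of $F$ with a $d'$-regular bipartite graph between the corresponding blocks. Inside block $i$, place a $(d-d'\deg_F(i))$-regular graph whose non-trivial eigenvalues are $O(\sqrt d)$ in absolute value. A random regular graph has this property \cite{CGJ,TY}. The resulting graph $G$ is $d$-regular and has $\Theta(mdt)$ vertices. Applying Claim~\ref{known}(iv) in each block gives $\SE(t,\alpha)$ and $\VE(t/d,1-c)$.

To check $\iso(b)$, let $|U|\le n/2$. Let $U^*$ be the union of the blocks in which $U$ has a majority, and put $x=|U\triangle U^*|$. Claim~\ref{known}(iv) gives $e(U,U^c)\ge dx/4$, which suffices if $x\ge|U|/2$. Otherwise both $U^*$ and its complement have at least $|U|/2$ vertices, and
\[
5e(U,U^c)\ge e(U,U^c)+dx\ge e(U^*,V\setminus U^*)\ge\frac{c'd'}\ell\cdot\frac{|U|}2\ge5b|U|
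\]
when $a$ is small enough.

Finally, a ball of radius $j\ell$ in $G$ meets $O(2^j\ell)$ of the $\Theta(m\ell)$ blocks. If it contains $\beta n$ vertices, then $j\ge\log_2(\beta m)-O(1)$. \qed

\section{Discussion}\label{disc}

Theorem~\ref{main} determines the order of the vertex expansion of the giant, but some of its consequences may not be optimal. Corollary~\ref{cons} gives a cycle of length $\Omega(n/d)$ for constant $b$, whereas the supercritical hypercube has a cycle of linear length \cite{An}.

\begin{question}
Under the assumptions of Theorem~\ref{main}, does $L_1$ \whp\ contain a cycle of length $\Omega(n)$?
\end{question}

The degree had to be large mainly in Section~\ref{tou}, where walks of length $d^{1/3}$ must rarely intersect and yet be long enough to cross $T$.

\begin{question}
Does the analogue of Theorem~\ref{main} hold for every fixed $d\ge3$ and $p>1/(d-1)$, under a suitable assumption on sets of size $O(\log n)$ alone, in addition to $\iso(b)$?
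\end{question}

\end{document}
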